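\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fset}{\mathcal{F}}
\newcommand{\nset}{\mathcal{N}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\IG}{\mathsf{IG}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\zesn}{\mathsf{0EwSN}}
\newcommand{\ninf}[1]{\left\|#1\right\|_\infty}

\begin{document}

\begin{titlepage}
\title{Upper Bounds on $0$-Extension with Steiner Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
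\maketitle
\thispagestyle{empty}
\begin{abstract}
The \emph{$0$-Extension problem} asks to assign the vertices of an edge-weighted graph to $k$ terminals, which carry a semi-metric, so that the total weighted length of the edges is as small as possible. Its semi-metric LP relaxation has integrality gap $O(\log k/\log\log k)$. This bound dates from 2003, and it is also the best known quality for flow sparsifiers obtained by contraction. Chen and Tan considered the variant in which vertices may also be assigned to Steiner nodes, with $f(k)$ nodes allowed in total. They asked whether there is any function $f$ for which the bound can be improved.

We answer this question in the affirmative. With quasi-polynomially many Steiner nodes, the integrality gap is $O\big(\log k/(\log\log k)^{3/2}\big)$. It follows that every graph with $k$ terminals has a contraction-based flow sparsifier of this quality whose size depends only on $k$. The rounding averages random walks of many different lengths, and is analyzed by tracking the information that these walks lose.
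\end{abstract}
\end{titlepage}

\section{Introduction}

An instance of the \emph{$0$-Extension} problem consists of an undirected graph $G=(V,E,c)$ with positive edge weights, a set $T\subseteq V$ of $k$ \emph{terminals}, and a semi-metric $D$ on $T$. One seeks a map $\phi:V\to T$ that fixes the terminals and minimizes $\sum_{(u,v)\in E}c(u,v)\cdot D(\phi(u),\phi(v))$.

The problem goes back to Karzanov \cite{Kar98}. The best approximation algorithms for it round the following \emph{semi-metric relaxation}.
\begin{eqnarray*}
\mbox{(\textsf{LP-Metric})}\quad & \text{minimize}\quad \sum_{(u,v)\in E}c(u,v)\cdot \delta(u,v)\\
& \text{s.t.}\quad \delta \text{ is a semi-metric on } V\\
& \delta(t,t')=D(t,t')\quad\forall t,t'\in T
\end{eqnarray*}
C\u{a}linescu, Karloff and Rabani \cite{CKR05} bounded its integrality gap between $\Omega(\sqrt{\log k})$ and $O(\log k)$. Fakcharoenphol, Harrelson, Rao and Talwar \cite{FHRT03} lowered the upper bound to $O(\log k/\log\log k)$, and Schwartz and Tur \cite{ST21} raised the lower bound to $\Omega((\log k)^{2/3})$. For recent progress on hardness of approximation, see Chen and Zhu \cite{CZ26}.

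Much of the interest in this relaxation comes from \emph{vertex sparsification}. A \emph{flow sparsifier} of quality $q$ is a graph containing $T$ in which every demand between terminals has the same congestion as in $G$, up to a factor $q$. It is \emph{contraction-based} if it is obtained from $G$ by merging vertices. Rounding (\textsf{LP-Metric}) yields cut and flow sparsifiers on the vertex set $T$ with quality $O(\log k/\log\log k)$ \cite{Moi09,LM10,CLLM10,MM16}. For cuts, Naor \cite{Nao26} recently obtained $O(\sqrt{\log k})$ by a different route. On the vertex set $T$, the quality of a flow sparsifier must be $\tilde\Omega(\sqrt{\log k})$ in the worst case \cite{MM16}. It is therefore natural to let the sparsifier have additional vertices, called \emph{Steiner nodes} \cite{Chu12,AGK14}. To study their power, Chen and Tan \cite{CT24b} formulated the following problem, building on Andoni, Gupta and Krauthgamer \cite{AGK14}.

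\paragraph{$0$-Extension with Steiner Nodes.}
Fix a function $f$ with $f(k)\ge k$. The problem $\zesn(f)$ has the same input $(G,T,D)$ as $0$-Extension. A solution consists of
\begin{itemize}
\item a partition $\fset$ of $V$ into at most $f(k)$ \emph{clusters}, no two terminals sharing a cluster, where $F(u)$ denotes the cluster of a vertex $u$; and
\item a semi-metric $\delta$ on $\fset$ with $\delta(F(t),F(t'))=D(t,t')$ for all $t,t'\in T$.
\end{itemize}
Its \emph{size} is $|\fset|$ and its \emph{cost} is $\sum_{(u,v)\in E}c(u,v)\cdot\delta(F(u),F(v))$. The program (\textsf{LP-Metric}) relaxes this problem too. We write $\IG_f(k)$ for its largest integrality gap over instances with at most $k$ terminals. Upper bounds on $\IG_f(k)$ translate into contraction-based flow sparsifiers whose size depends only on $k$ (see Appendix~\ref{sec:flow}).

For general graphs, the published results in this direction are negative. Chen and Tan \cite{CT24b} proved that $\IG_f(k)=\Omega(\eps\log\log k)$ when $f(k)=O(k\log^{1-\eps}k)$. Chen, Tan and Yang \cite{CTY26} showed that contraction-based flow sparsifiers on $k\cdot 2^{(\log k)^{0.69}}$ vertices may need quality $\Omega((\log k)^{0.3})$. Also, no size bound at all lets contraction reach quality arbitrarily close to $1$ \cite{CT24a}. In the positive direction, to the best of our knowledge, nothing beyond \cite{FHRT03} has been shown, however fast $f$ grows. This leaves the question raised in \cite{CT24b}:
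\[\emph{\underline{Q.} Is there a function $f$ for which $\IG_f(k)=o(\log k/\log\log k)$?}\]

\subsection{Our Results}

We show that the answer is yes, and that $f$ can be taken quasi-polynomial.

\begin{theorem}\label{thm:main}
There is a function $f(k)=2^{O(\log^{18}k)}$ such that
\[\IG_f(k)=O\bigg(\frac{\log k}{(\log\log k)^{3/2}}\bigg).\]
\end{theorem}

The theorem places no restriction on the graph, the weights or the terminal metric. Through the reduction of \cite{AGK14}, it gives the following.

\begin{corollary}\label{cor:flow}
Every graph with $k$ terminals has a contraction-based flow sparsifier of quality $O\big(\log k/(\log\log k)^{3/2}\big)$ on at most $2^{(\log k)^{O(k^2)}}$ vertices.
\end{corollary}

Theorem~\ref{thm:main} settles the question above, but it falls short of determining $\IG_f(k)$. The saving over \cite{FHRT03} is a factor of $\sqrt{\log\log k}$. We do not know whether $(\log k)^{1-\Omega(1)}$ is achievable, or whether polynomially many Steiner nodes suffice for our bound. We make no claim about running time, and we have not optimized the exponent $18$.

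\subsection{Technical Overview}

Write $h=\ln k$. Following \cite{CT24a}, we build a solution by placing the vertices in $\R^T$ with the $\ell_\infty$ norm. The LP solution already gives such a placement, in which a vertex sits at its vector of distances to the terminals. The task is to move the vertices to few distinct points without stretching the edges much. By a standard reduction, we may assume that all vertices are at distance about $1$ from $T$. We can then afford to move a vertex by as much as $h^{7/8}$.

Run a random walk from a vertex $x$ for time $\tau$, and let $\mu_x$ be the distribution of the terminal nearest to its endpoint. Suppose that we move $x$ to the $\mu_x$-average of the terminals. Along an edge $(x,y)$, a coordinate then changes by roughly its standard deviation under $\mu_x$ times the Euclidean distance between $\sqrt{\mu_x}$ and $\sqrt{\mu_y}$, at most. A Euclidean bound of this kind can be rounded to finitely many points with constant loss, because $\ell_2$ embeds into $\ell_1$. This is the step that uses Steiner nodes.

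Both factors are controlled by loss of information. Let $H_\tau$ be the information about the initial nearest terminal that the walk loses at times of order $\tau$. Then $\sqrt{\mu_x}$ moves at speed about $\sqrt{H_\tau/\tau}$. A fixed coordinate has standard deviation $O(\sqrt\tau)$ on average, but the $\ell_\infty$ norm chooses the worst coordinate separately at each $x$. If $J_\tau$ is the information that the walk loses about this choice, then the standard deviation is about $\sqrt{\tau(1+J_\tau)}$. So the stretch is about $\sqrt{H_\tau(1+J_\tau)}$.

We have room for $w=\Theta(\log h)$ values of $\tau$ in geometric progression. We average the $w$ placements \emph{before} taking the worst coordinate, so that one choice of coordinate must serve all values of $\tau$. Then both $H_\tau$ and $J_\tau$ sum to at most $h$, and the stretch is $O(h/w)$. This recovers the bound of \cite{FHRT03}.

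To go further, we apply a soft minimum at a larger distance scale, chosen among $\Theta(w)$ candidates. After this step, the choice of a worst coordinate carries only $O(h/w)$ information that our walks can lose. This smaller amount is again shared among the $w$ values of $\tau$. The stretch becomes $O\big(\sqrt{(h/w)\cdot(h/w^2)}\big)=O(h/w^{3/2})$.

Several ingredients are borrowed. The random partition and the grouping of vertices by distance to $T$ come from \cite{CKR05}, and choosing a scale of small growth is the idea of \cite{FHRT03}. Smoothing by Markov chains in extension problems goes back to Ball \cite{Bal92}; see also \cite{MN13}. Lemma~\ref{lem:move} adapts the forward--backward martingale method of Lyons and Zheng \cite{LZ88}, as used in \cite{NPSS06,Pey08}. Lemma~\ref{lem:times} is a form of the entropy inequality in \cite{BDKY15}.

\section{Preliminaries}

We write $\log$ for the binary logarithm, and measure entropy and mutual information with natural logarithms. Throughout, $h=\ln k$ and all hidden constants are absolute. We assume that $k$ exceeds a large constant, since for bounded $k$ the theorem follows from \cite{CKR05}. The Euclidean norm of a vector $z$ is $|z|$, and $y_+=\max\{y,0\}$. The degree $\deg(x)$ of a vertex is the total weight of its edges, and $\vol(U)=\sum_{x\in U}\deg(x)$. We ignore isolated non-terminals.

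A \emph{placement} is a map $p:V\to\R^T$ with $p(t)=(D(s,t))_{s\in T}$ for every terminal $t$. Its \emph{cost} is $\sum_{(u,v)\in E}c(u,v)\ninf{p(u)-p(v)}$.

\begin{observation}\label{obs:place}
A placement with $n$ distinct values yields a solution of the same cost and of size at most $n+k$.
\end{observation}
\begin{proof}
Make each terminal a singleton cluster, group the other vertices by their values, and use the $\ell_\infty$ distance. By the triangle inequality, $\ninf{p(t)-p(t')}=D(t,t')$ for all $t,t'\in T$.
\end{proof}

For distributions $P,Q$ on a finite set and any function $Y$, we use the standard inequalities
\begin{equation}\label{eq:info}
\big|\sqrt P-\sqrt Q\big|^2\le \KL(P\|Q),\qquad \E_P[Y]\le \KL(P\|Q)+\ln\E_Q[e^Y].
\end{equation}
Square roots of distributions are taken entrywise. We also use two known results.

\begin{lemma}[\cite{CKR05}]\label{lem:ckr}
Let $d$ be a semi-metric on a finite set $U\cup T$, and suppose that $d(x,T)\le B/2$ for all $x\in U$. There is a random map $o:U\to T$ such that always $d(x,o(x))\le B$, and $\Pr[o(x)\ne o(y)]\le O(\log k)\cdot d(x,y)/B$ for all $x,y\in U$.
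\end{lemma}

\begin{lemma}[\cite{FLM77}; see also \cite{PV14}]\label{lem:embed}
For all integers $S,\Delta\ge2$, there is an $M\times\Delta$ matrix $A$ with $M=O(S\log\Delta)$, such that $|z|\le\|Az\|_1\le 2|z|$ for every $z\in\R^\Delta$ with at most $2S$ nonzero entries.
\end{lemma}

A scaled Gaussian matrix has this property. It fails on a given support with probability $e^{-\Omega(M)}$, and there are at most $\Delta^{2S}$ supports to consider.

\section{Proof of Theorem~\ref{thm:main}}

Section~\ref{sec:walk} states a single-scale version of the theorem and analyzes the random walk. Section~\ref{sec:single} proves this version, and Section~\ref{sec:complete} combines the scales. One rounding lemma is deferred to Section~\ref{sec:round}. We set
\[w=\Big\lfloor \frac{\log h}{8}\Big\rfloor,\qquad K=\frac{h}{w^{3/2}}.\]
Note that $2^w\le h^{1/8}$ and $h^{7/8}=O(K)$.

\subsection{The Random Walk}\label{sec:walk}

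Fix an instance and an optimal solution $\delta$ of (\textsf{LP-Metric}), with value $\LP$. Let $c_0$ be the total edge weight, and let $\eps$ be a small power of $2$. Put each vertex $v$ at the point $(\delta(s,v))_{s\in T}$. Replace each edge $(u,v)$ by a path of $\max\{1,\lceil\delta(u,v)/\eps\rceil\}$ edges of the same weight, spaced equally along the segment between its endpoints.

From now on, $G=(V,E,c)$ is the subdivided graph and $d$ is the $\ell_\infty$ distance between its vertices. Then $d$ agrees with $D$ on $T$, every edge has length at most $\eps$, and
\begin{equation}\label{eq:lp}
\eps\cdot c(E)\le \LP+\eps c_0 .
\end{equation}
Restricting a placement to the original vertices does not increase its cost, so it suffices to work with this graph. For $x\in V$, let $t(x)$ be a nearest terminal, let $g_s(x)=d(s,x)$, and let $g(x)=(g_s(x))_{s\in T}$. We have $\ninf{g(x)-g(y)}\le d(x,y)$.

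Our main technical lemma handles vertices at one distance scale from the terminals.

\begin{lemma}\label{lem:single}
Let $L$ be a power of $2$ with $\eps\le L/h^9$, and let $U$ be a set of non-terminals with $d(x,T)\le L$ for all $x\in U$. There is a random map $p:U\to\R^T$ that always takes at most $2^{O(h^{18})}$ values, such that
\begin{itemize}
\item[(i)] $\displaystyle\sum_{(u,v)\in E:\ u,v\in U}c(u,v)\cdot\E\ninf{p(u)-p(v)}\le O(K)\cdot\eps\cdot\vol(U)$; and
\item[(ii)] $\displaystyle\sum_{x\in U}\deg(x)\cdot\E\ninf{p(x)-g(x)}\le O(K)\cdot L\cdot\vol(U)$.
\end{itemize}
\end{lemma}

Until the end of Section~\ref{sec:single}, we assume that $U\neq\emptyset$ and scale distances so that $L=1$. Then $N=\eps^{-2}$ is an integer. Let $n^*=4^wN$.

Consider the following walk on $U$. With probability $1/2$ it stays at its current vertex $x$. Otherwise it picks an edge $e$ incident to $x$ with probability $c(e)/\deg(x)$. It crosses $e$ if the other endpoint lies in $U$, and stays at $x$ if not. This walk is reversible with respect to $\pi(x)=\deg(x)/\vol(U)$. Let $X_0,X_1,\ldots$ be the walk started from $\pi$. Conditions (i) and (ii) now read
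\begin{equation}\label{eq:goal}
\E\ninf{p(X_0)-p(X_1)}=O(K\eps),\qquad \E\ninf{p(X_0)-g(X_0)}=O(K).
\end{equation}

A \emph{label} is a random terminal $\Theta$ that is independent of the rest of the walk given $X_0$. For a label $\Theta$, let $I_n$ be the mutual information between $\Theta$ and $X_n$. The sequence $I_n$ is non-increasing and lies in $[0,h]$. The next lemma shows that the distance to a label can change quickly only while the walk is losing information about it.

\begin{lemma}\label{lem:move}
For every label $\Theta$ and all $0\le n\le n'$,
\[\E\big[(g_\Theta(X_{n'})-g_\Theta(X_n))^2\big]\le O\big(\eps^2(n'-n)\big)\cdot(1+I_n-I_{n'}).\]
\end{lemma}
\begin{proof}
Assume that $n<n'$. Let $\beta_\theta(x)$ be the expected change of $g_\theta$ in one step from $x$, so $|\beta_\theta(x)|\le\eps$. For a trajectory $\omega=(x_n,\ldots,x_{n'})$, define
\[W_\theta(\omega)=\sum_{i=n}^{n'-1}\big(g_\theta(x_{i+1})-g_\theta(x_i)-\beta_\theta(x_i)\big).\]
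If $\bar\omega$ is the reverse of $\omega$, then
\begin{equation}\label{eq:lz}
W_\theta(\omega)-W_\theta(\bar\omega)=2\big(g_\theta(x_{n'})-g_\theta(x_n)\big)+\beta_\theta(x_{n'})-\beta_\theta(x_n).
\end{equation}
Let $P$ be the law of $(\Theta,(X_n,\ldots,X_{n'}))$. Under $P$, $W_\theta(\omega)$ is a sum of martingale differences bounded by $2\eps$. Hence $\E_P[W_\theta(\omega)^2]\le4\eps^2(n'-n)$.

Define a second law $Q$ by drawing $(\theta,x_{n'})$ as in $P$, and then generating $\bar\omega$ by running the walk from $x_{n'}$. Under $Q$, $W_\theta(\bar\omega)$ is a sum of martingale differences bounded by $2\eps$. Let $Y=W_\theta(\bar\omega)^2/(16\eps^2(n'-n))$. Azuma's inequality gives $Q(Y\ge y)\le2e^{-2y}$, so $\E_Q[e^Y]\le3$. By reversibility, on the support of $P$,
\[\frac{P(\theta,\omega)}{Q(\theta,\omega)}=\frac{\Pr[\Theta=\theta\mid X_n=x_n]}{\Pr[\Theta=\theta\mid X_{n'}=x_{n'}]}.\]
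Therefore $\KL(P\|Q)=I_n-I_{n'}$, and \eqref{eq:info} gives $\E_P[Y]\le I_n-I_{n'}+\ln3$. The lemma now follows from \eqref{eq:lz}.
\end{proof}

For the label $\Theta=t(X_0)$ we have $d(X_0,X_n)\le g_\Theta(X_n)-g_\Theta(X_0)+2$. So Lemma~\ref{lem:move} implies
\begin{equation}\label{eq:dist}
\E[d(X_0,X_n)]=O(2^w\sqrt h)=O(h^{5/8})\qquad\text{for all }n\le n^*.
\end{equation}

Let $\mu_{x,n}$ be the distribution of $t(X_n)$ given $X_0=x$. We next select $w$ times at which this distribution depends slowly on $x$.

\begin{lemma}\label{lem:times}
There are integers $n_j\in[4^{j-1}N,4^jN)$, for $1\le j\le w$, such that the distributions $\mu^j_x=\mu_{x,n_j}$ satisfy
\[\sum_{j=1}^w4^j\cdot\E\Big|\sqrt{\mu^j_{X_0}}-\sqrt{\mu^j_{X_1}}\Big|^2\le8h\eps^2.\]
\end{lemma}
\begin{proof}
Take $\Theta=t(X_0)$. By reversibility, $\mu_{x,n}$ is also the law of $\Theta$ given $X_n=x$. The Markov property, stationarity and \eqref{eq:info} give
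\[I_n-I_{n+1}=\E\big[\KL(\mu_{X_0,n}\|\mu_{X_1,n+1})\big]\ge\E\big|\sqrt{\mu_{X_0,n}}-\sqrt{\mu_{X_1,n+1}}\big|^2.\]
The walk stays in place with probability at least $1/2$, so this also implies
\[\E\big|\sqrt{\mu_{X_1,n}}-\sqrt{\mu_{X_1,n+1}}\big|^2\le2(I_n-I_{n+1}).\]
Together, these give $\E|\sqrt{\mu_{X_0,n}}-\sqrt{\mu_{X_1,n}}|^2\le6(I_n-I_{n+1})$. Let $n_j$ minimize $I_n-I_{n+1}$ over its $3\cdot4^{j-1}N$ allowed values. The $j$th term of the sum is then at most $8(I_{4^{j-1}N}-I_{4^jN})/N$. These bounds telescope to at most $8h/N$.
\end{proof}

We measure the spread of these distributions around $x$ by
\begin{gather*}
v_j(x,\theta)=\sum_{t\in T}\mu^j_x(t)\big(D(\theta,t)-g_\theta(x)\big)^2,\qquad a(x,\theta)=\sum_{j=1}^w4^{-j}v_j(x,\theta),\\
r(x)=\frac1w\sum_{j=1}^w\sum_{t\in T}\mu^j_x(t)\,d(x,t).
\end{gather*}
By \eqref{eq:dist}, $\E[r(X_0)]=O(h^{5/8})$.

\begin{claim}\label{clm:spread}
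For every label $\Theta$, $\E[a(X_0,\Theta)]=O(w+I_0-I_{n^*})$.
\end{claim}
\begin{proof}
Let $\tau_0=0$, and for $1\le i\le w$ let $\tau_i=4^iN$ and $J_i=I_{\tau_{i-1}}-I_{\tau_i}$. Split the interval $[0,n_j]$ at the times $\tau_i$, and apply Lemma~\ref{lem:move} to each piece. By the triangle inequality in $L_2$ and then Cauchy--Schwarz,
\[\E\big[(g_\Theta(X_{n_j})-g_\Theta(X_0))^2\big]\le O(1)\cdot\Big(\sum_{i\le j}2^i\sqrt{1+J_i}\Big)^2\le O(2^j)\cdot\sum_{i\le j}2^i(1+J_i).\]
Since $|D(\theta,t(y))-g_\theta(y)|\le1$ for all $y\in U$, the same bound holds for $\E[v_j(X_0,\Theta)]$. Multiplying by $4^{-j}$ and summing over $j$ gives $O(\sum_i(1+J_i))=O(w+I_0-I_{n^*})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for a Single Scale}\label{sec:single}

We prove Lemma~\ref{lem:single} in three steps.

\subsubsection*{Step 1: A soft minimum that limits the information in a coordinate}

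For $\lambda>0$ and $x\in U$, let $Z_\lambda(x)=\sum_{\theta\in T}e^{-\lambda g_\theta(x)}$, so that $e^{-\lambda}\le Z_\lambda(x)\le k$. Consider the values $\lambda_i=3^ih^{1/8}$ for $0\le i\le\lfloor(\log_3h)/8\rfloor$. There are $\Theta(w)$ of them, and all are at most $h^{1/4}$. For each $x$, the nonnegative terms $\ln(Z_{\lambda_i}(x)/Z_{\lambda_{i+1}}(x))$ telescope to at most $h+h^{1/4}$. We can thus fix $\lambda\in[h^{1/8},h^{1/4}]$ such that
\begin{equation}\label{eq:growth}
b(x):=\ln\frac{Z_\lambda(x)}{Z_{3\lambda}(x)}\qquad\text{satisfies}\qquad\E[b(X_0)]=O(h/w).
\end{equation}
Define a map $\Psi:\R^T\to\R^T$, and a distribution $\kappa_x$ on $T$ for each $x\in U$, by
\[\Psi_s(y)=-\frac1\lambda\ln\sum_{\theta\in T}e^{-\lambda(2y_\theta+D(s,\theta))},\qquad \kappa_x(\theta)=\frac{e^{-\lambda g_\theta(x)}}{Z_\lambda(x)}.\]

\begin{claim}\label{clm:softmin}
Suppose that $x\in U$ and $\ninf{y-g(x)}\le\rho$. Then $\ninf{\Psi(y)-g(x)}\le2\rho+h^{7/8}+3$. Moreover, for each $s\in T$ we have $\nabla\Psi_s(y)=2\nu$, where $\nu$ is a distribution on $T$ with $\nu\le e^{b(x)+4\lambda\rho}\kappa_x$ entrywise.
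\end{claim}
\begin{proof}
Since $|D(s,\theta)-g_s(x)|\le g_\theta(x)$,
\[g_s(x)+g_\theta(x)-2\rho\ \le\ 2y_\theta+D(s,\theta)\ \le\ g_s(x)+3g_\theta(x)+2\rho.\]
The sum in the definition of $\Psi_s(y)$ therefore lies between $e^{-\lambda(g_s(x)+2\rho)}Z_{3\lambda}(x)$ and $e^{-\lambda(g_s(x)-2\rho)}Z_\lambda(x)$. This gives $-2\rho-h/\lambda\le\Psi_s(y)-g_s(x)\le2\rho+3$. The number $\nu(\theta)$ is the $\theta$th term of the sum divided by the whole sum. Hence it is at most $e^{4\lambda\rho}e^{-\lambda g_\theta(x)}/Z_{3\lambda}(x)$.
\end{proof}

We will use this claim with $\rho=r(x)+1$. Accordingly, let $\nset(x)$ be the set of distributions $\nu$ on $T$ with $\nu\le e^{b(x)+4\lambda(r(x)+1)}\kappa_x$. This set is compact and contains $\kappa_x$. Define $\sigma(x)\ge1$ by
\[\sigma(x)^2=1+\max_{\nu\in\nset(x)}\sum_{\theta\in T}\nu(\theta)\,a(x,\theta).\]

\begin{claim}\label{clm:sigma}
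$\E[\sigma(X_0)^2]=O(h/w)$.
\end{claim}
\begin{proof}
Let $\nu_x$ attain the maximum, and let $\Theta$ be the label drawn from $\nu_{X_0}$. The conditional entropy of $\Theta$ given $X_0$ equals $\E[-\ln\nu_{X_0}(\Theta)]$. Its conditional entropy given $X_{n^*}$ is at most $\E[-\ln\kappa_{X_{n^*}}(\Theta)]$. Also, $\kappa_x\le e^{2\lambda d(x,y)}\kappa_y$ for all $x,y\in U$. Therefore
\[I_0-I_{n^*}\le\E\bigg[\ln\frac{\nu_{X_0}(\Theta)}{\kappa_{X_{n^*}}(\Theta)}\bigg]\le\E\big[b(X_0)+4\lambda(r(X_0)+1)+2\lambda\,d(X_0,X_{n^*})\big].\]
By \eqref{eq:dist} and \eqref{eq:growth}, this is $O(h/w+h^{1/4}\cdot h^{5/8})=O(h/w)$. Now apply Claim~\ref{clm:spread}.
\end{proof}

\subsubsection*{Step 2: Encoding the distributions by sparse vectors}

This step serves to keep the number of Steiner nodes quasi-polynomial. Set
\[B=h,\qquad\gamma=h^{-3},\qquad m=\lceil h^8\rceil.\]

\paragraph{Encoding.}
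Let $\xi_{t,i}$, for $t\in T$ and $1\le i\le m$, be independent and uniform in $[0,1]$. For a distribution $\mu$ on $T$, define $\alpha(\mu)\in\R^{T\times[m]}$ by
\[\alpha_{t,i}(\mu)=\sqrt{3/m}\cdot\big(1-\xi_{t,i}/\mu(t)\big)_+,\]
with value $0$ if $\mu(t)=0$. Direct integration shows that $\E[\alpha_{t,i}(\mu)^2]=\mu(t)/m$. It also shows that, if $\mu(t)\ge\mu'(t)$ and $\mu(t)>0$, then
\begin{equation}\label{eq:alpha}
\E\big[(\alpha_{t,i}(\mu)-\alpha_{t,i}(\mu'))^2\big]=\frac{(\mu(t)-\mu'(t))^2}{m\,\mu(t)}\le\frac4m\Big(\sqrt{\mu(t)}-\sqrt{\mu'(t)}\Big)^2.
\end{equation}
Obtain $z^j(x)$ from $\alpha(\mu^j_x)$ by projecting onto the Euclidean ball of radius $2$ about the origin, and then replacing each entry $y$ by $(y-1/m)_+$. Both operations are $1$-Lipschitz, and the result has at most $4m^2$ nonzero entries. Let
\[z(x)=\big(2z^1(x),\,2^2z^2(x),\,\ldots,\,2^wz^w(x)\big).\]
This vector has dimension $\Delta=wkm$, at most $S=4wm^2$ nonzero entries, and norm at most $4\cdot2^w$. By \eqref{eq:alpha} and Lemma~\ref{lem:times},
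\begin{equation}\label{eq:zmove}
\E|z(X_0)-z(X_1)|^2\le32h\eps^2.
\end{equation}

\paragraph{Decoding.}
We decode relative to a \emph{center} $o\in T$. Let $D^o(\theta,t)$ be the point of the interval $[D(\theta,o)-B,\,D(\theta,o)+B]$ nearest to $D(\theta,t)$. If $d(x,o)\le B$, then $g_\theta(x)$ lies in this interval, and so
\begin{equation}\label{eq:clamp}
|D^o(\theta,t)-g_\theta(x)|\le\min\big\{|D(\theta,t)-g_\theta(x)|,\ 2B\big\}.
\end{equation}
For $\zeta\in\R^{T\times[m]}$, consider the random variable that takes the value $D^o(\theta,t)$ with weight $\sum_i\zeta_{t,i}^2$ for each $t$, and the value $D(\theta,o)$ with weight $1/m$. Its mean is
\[Y^o_\theta(\zeta)=\frac{D(\theta,o)/m+\sum_{t,i}\zeta_{t,i}^2\,D^o(\theta,t)}{1/m+|\zeta|^2},\]
and its variance $\mathrm{Var}^o_\theta(\zeta)$ is at most $B^2$. The partial derivative of $Y^o_\theta$ with respect to $\zeta_{t,i}$ is $2\zeta_{t,i}(D^o(\theta,t)-Y^o_\theta(\zeta))/(1/m+|\zeta|^2)$. Hence
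\begin{equation}\label{eq:gradY}
|\nabla Y^o_\theta(\zeta)|^2\le\frac{4\,\mathrm{Var}^o_\theta(\zeta)}{1/m+|\zeta|^2}.
\end{equation}
For $z=(2\zeta^1,\ldots,2^w\zeta^w)\in\R^\Delta$, define $y^o(z)\in\R^T$ and $\Phi^o(z)\in\R^T$ by
\[y^o_\theta(z)=\frac1w\sum_{j=1}^wY^o_\theta(\zeta^j),\qquad\Phi^o(z)=\Psi(y^o(z)).\]
Let $2\nu=\nabla\Psi_s(y^o(z))$, so that $\nu$ is a distribution. The chain rule and convexity give
\begin{equation}\label{eq:gradPhi}
|\nabla\Phi^o_s(z)|^2\le4\sum_\theta\nu(\theta)\,|\nabla y^o_\theta(z)|^2=\frac4{w^2}\sum_\theta\nu(\theta)\sum_{j=1}^w4^{-j}\,|\nabla Y^o_\theta(\zeta^j)|^2.
\end{equation}
In particular, $\Phi^o$ is $\ell$-Lipschitz from $\ell_2$ to $\ell_\infty$, where $\ell=4B\sqrt m=O(h^5)$. Near $z(x)$, a much better bound holds with high probability.

\begin{claim}\label{clm:good}
For each $x\in U$ there is an event, ``$x$ is good'', that depends only on $\xi$ and has probability at least $1-1/k$, on which the following holds. For every center $o$ with $d(x,o)\le B$, every $z\in\R^\Delta$ with $|z-z(x)|\le\gamma$, and every $s\in T$,
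\[\ninf{y^o(z)-g(x)}\le r(x)+1\qquad\text{and}\qquad|\nabla\Phi^o_s(z)|\le6\sigma(x)/w.\]
\end{claim}
\begin{proof}
Consider the following test functions $\varphi$ on $T$: the constant $1$, the functions $t\mapsto D^o(\theta,t)-g_\theta(x)$ for $\theta,o\in T$ with $d(x,o)\le B$, and the squares of these functions. Call $x$ good if, for every $j$, the vector $\alpha=\alpha(\mu^j_x)$ has at most $2m$ nonzero entries and satisfies
\begin{equation}\label{eq:sample}
\Big|\sum_{t,i}\alpha_{t,i}^2\,\varphi(t)-\sum_t\mu^j_x(t)\,\varphi(t)\Big|\le\gamma\ninf\varphi\qquad\text{for all test functions }\varphi.
\end{equation}
The number of nonzero entries is a sum of independent indicators and has mean $m$, so it exceeds $2m$ with probability at most $e^{-m/3}$. The variables $\alpha_{t,i}^2$ are independent, lie in $[0,3/m]$, and have total mean $1$. By Bernstein's inequality, \eqref{eq:sample} fails for a given $j$ and $\varphi$ with probability at most $2e^{-\gamma^2m/8}\le2e^{-h^2/8}$. There are $O(wk^2)$ such events and $k=e^h$. So $x$ is good with probability at least $1-1/k$.

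Suppose that $x$ is good. Write $z=(2\zeta^1,\ldots,2^w\zeta^w)$, fix $j$, and let $\alpha=\alpha(\mu^j_x)$. We have $||\alpha|^2-1|\le\gamma$, so the projection in the definition of $z^j(x)$ does nothing. The subsequent thresholding moves $\alpha$ by at most $\sqrt{2m}/m\le\gamma$. Thus $|\zeta^j-\alpha|\le2\gamma$, and
\[\sum_{t,i}\big|(\zeta^j_{t,i})^2-\alpha_{t,i}^2\big|\le|\zeta^j-\alpha|\cdot|\zeta^j+\alpha|\le6\gamma.\]
So \eqref{eq:sample} holds with $\zeta^j$ in place of $\alpha$ and $7\gamma$ in place of $\gamma$. In particular, $|\zeta^j|^2=1\pm7\gamma$.

The extra weight $1/m$ is at most $\gamma$. Hence, for the random variable defining $Y^o_\theta(\zeta^j)$, the first two moments about $g_\theta(x)$ differ from those of $D^o(\theta,t)$ under $t\sim\mu^j_x$ by $O(\gamma B^2)$. This is at most $1$ for large $k$. Using \eqref{eq:clamp}, we obtain
\[|Y^o_\theta(\zeta^j)-g_\theta(x)|\le\sum_t\mu^j_x(t)\,d(x,t)+1,\qquad\mathrm{Var}^o_\theta(\zeta^j)\le v_j(x,\theta)+1.\]
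Averaging the first inequality over $j$ proves the first assertion. By Claim~\ref{clm:softmin}, the distribution $\nu$ in \eqref{eq:gradPhi} then belongs to $\nset(x)$. By \eqref{eq:gradY}, we have $|\nabla Y^o_\theta(\zeta^j)|^2\le8(v_j(x,\theta)+1)$. Therefore
\[|\nabla\Phi^o_s(z)|^2\le\frac{32}{w^2}\sum_\theta\nu(\theta)\big(a(x,\theta)+1\big)\le\frac{32\,\sigma(x)^2}{w^2}.\qedhere\]
\end{proof}

\subsubsection*{Step 3: Rounding}

We use the following lemma, proved in Section~\ref{sec:round}.

\begin{lemma}\label{lem:round}
Let $\ell,\rho\ge1$, let $0<\gamma<1$, and let $S,\Delta,M$ be as in Lemma~\ref{lem:embed}. Let $\mathcal Z\subseteq\R^\Delta$ be a finite set of vectors, each with norm at most $\rho$ and at most $S$ nonzero entries. Let $\Phi:\R^\Delta\to\R^T$ be $\ell$-Lipschitz from $\ell_2$ to $\ell_\infty$, and let $\Lip(z)$ be its Lipschitz constant on the closed ball of radius $\gamma$ around $z$. Then there is a random map $R:\mathcal Z\to\R^T$ such that
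\begin{itemize}
\item $R$ always takes at most $(2\rho\ell M/\gamma)^{O(M)}$ values;
\item always $\ninf{R(z)-\Phi(z)}\le1$ for all $z\in\mathcal Z$; and
\item $\E\ninf{R(z)-R(z')}\le(3\,\Lip(z)+4)\,|z-z'|+\ell\,|z-z'|^2/\gamma$ for all $z,z'\in\mathcal Z$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
First sample $\xi$. For each center $o$, apply Lemma~\ref{lem:round} to $\Phi^o$ and $\mathcal Z=\{z(x):x\in U\}$, obtaining a map $R^o$. Independently, assign a center $o(x)$ to each $x\in U$ by Lemma~\ref{lem:ckr}. Define
\[p(x)=R^{o(x)}(z(x)).\]
Here $M=O(S\log\Delta)=O(wh^{17})$, and $\rho,\ell,1/\gamma$ are at most polynomial in $h$. So $p$ takes at most $k\cdot2^{O(w^2h^{17})}=2^{O(h^{18})}$ values. It remains to verify \eqref{eq:goal}.

\emph{Displacement.} Let $\rho(x)=r(x)+1$ if $x$ is good, and $\rho(x)=2B$ otherwise. In both cases $\|y^{o(x)}(z(x))-g(x)\|_\infty\le\rho(x)$. By Claim~\ref{clm:softmin} and Lemma~\ref{lem:round},
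\[\ninf{p(x)-g(x)}\le\eta(x):=2\rho(x)+h^{7/8}+4.\]
The quantity $\eta(x)$ does not depend on the assignment of centers, and $\E[\eta(X_0)]=O(h^{7/8})$. This proves the second bound in \eqref{eq:goal}.

\emph{Edges whose endpoints have different centers.} Given $X_0$, $X_1$ and $\xi$, the probability that $o(X_0)\ne o(X_1)$ is $O(h\eps/B)=O(\eps)$. On this event, $\ninf{p(X_0)-p(X_1)}\le\eps+\eta(X_0)+\eta(X_1)$. These edges thus contribute $O(h^{7/8}\eps)$ to the first expectation in \eqref{eq:goal}.

\emph{Edges whose endpoints have the same center.} Let $\Lambda(x)=6\sigma(x)/w$ if $x$ is good, and $\Lambda(x)=\ell$ otherwise. By Claim~\ref{clm:good}, $\Phi^{o(x)}$ is $\Lambda(x)$-Lipschitz on the ball of radius $\gamma$ around $z(x)$. By Claim~\ref{clm:sigma},
\[\E[\Lambda(X_0)^2]\le O(h/w^3)+\ell^2/k=O(h/w^3).\]
By Lemma~\ref{lem:round}, these edges contribute at most
\[\E\big[(3\Lambda(X_0)+4)\,|z(X_0)-z(X_1)|\big]+\frac\ell\gamma\cdot\E|z(X_0)-z(X_1)|^2.\]
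By Cauchy--Schwarz and \eqref{eq:zmove}, the first term is $O\big(\sqrt{h/w^3}\cdot\sqrt h\,\eps\big)=O(K\eps)$. The second is $O(h^9\eps^2)=O(\eps)$. This proves the first bound in \eqref{eq:goal}.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:complete}

For each integer $i$, let $V_i=\{x\in V:2^{i-1}<d(x,T)<2^{i+1}\}$ and $L_i=2^{i+1}$. Each vertex lies in at most two of these sets, so
\begin{equation}\label{eq:vol}
\sum_i\vol(V_i)\le4\,c(E).
\end{equation}
For each $i$, we construct a map $p_i:V_i\to\R^T$ that satisfies conditions (i) and (ii) of Lemma~\ref{lem:single} with $U=V_i$ and $L=L_i$.

Call $i$ \emph{active} if $L_i<D(t,t')\le3L_i$ for some terminals $t,t'$. Each pair of terminals makes at most two scales active. So there are at most $k^2$ active scales, and they do not depend on $\eps$. Take $\eps$ small enough that $\eps\le L_i/h^9$ for every active $i$, and obtain $p_i$ for these scales from Lemma~\ref{lem:single}.

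If $i$ is not active, then $D(t,t')\le L_i$ is an equivalence relation on $T$. Fix a representative of each class, and let $p_i(x)=g(t^*)$, where $t^*$ represents the class of $t(x)$. Then $\ninf{p_i(x)-g(x)}\le2L_i$, which gives (ii). For (i), consider an edge $(u,v)$ inside $V_i$, and note that $D(t(u),t(v))\le2L_i+\eps$. If $\eps\le L_i$, then $t(u)$ and $t(v)$ are equivalent, so $p_i(u)=p_i(v)$. Otherwise, $\ninf{p_i(u)-p_i(v)}\le4L_i+\eps\le5\eps$.

Now choose $\chi\in[0,1)$ uniformly, independently of the maps $p_i$. If $d(x,T)>0$, set
\[i(x)=\lfloor\log d(x,T)+\chi\rfloor,\qquad p(x)=p_{i(x)}(x).\]
This is well defined because $x\in V_{i(x)}$. If $d(x,T)=0$, set $i(x)=-\infty$ and $p(x)=g(x)=g(t(x))$. Then $p$ is a placement with at most $k+k^2\cdot2^{O(h^{18})}$ values.

By (i), the edges $(u,v)$ with $i(u)=i(v)>-\infty$ have total expected cost $O(K\eps)\sum_i\vol(V_i)$. For every other edge, we use
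\begin{equation}\label{eq:cross}
\ninf{p(u)-p(v)}\le\eps+\ninf{p(u)-g(u)}+\ninf{p(v)-g(v)}.
\end{equation}
If $u\in V_i$ and $v$ is a neighbor of $u$, then $\Pr[i(u)\ne i(v)]=O(\eps/L_i)$. This is trivial if $\eps\ge L_i/8$. Otherwise, both $u$ and $v$ are at distance at least $L_i/8$ from $T$, and the probability is at most $|\log d(u,T)-\log d(v,T)|=O(\eps/L_i)$. By (ii), the last two terms of \eqref{eq:cross} therefore contribute in expectation at most
\[\sum_iO(\eps/L_i)\sum_{x\in V_i}\deg(x)\cdot\E\ninf{p_i(x)-g(x)}=O(K\eps)\sum_i\vol(V_i).\]

By \eqref{eq:vol} and \eqref{eq:lp}, the expected cost of $p$ is $O(K)\cdot(\LP+\eps c_0)$. By Observation~\ref{obs:place}, the original instance has a solution of at most this cost and of size at most $f(k)=2^{O(h^{18})}$. The size bound does not depend on $\eps$. Letting $\eps\to0$, we conclude that the optimum of $\zesn(f)$ is at most $O(K)\cdot\LP$. Since $K=O(\log k/(\log\log k)^{3/2})$, Theorem~\ref{thm:main} follows.\qed

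\subsection{Proof of Lemma~\ref{lem:round}}\label{sec:round}

Let $A$ be the matrix from Lemma~\ref{lem:embed}. Partition $\R^M$ by two axis-parallel grids with independent uniform shifts: a \emph{coarse} grid of side $\gamma/M$, and a \emph{fine} grid of side $\gamma/(\ell M^2)$. For $y\in\R^M$, let $[y]$ be the lower corner of its fine cell. Then
\[\|y-[y]\|_1\le\frac{\gamma}{\ell M}\qquad\text{and}\qquad\E\big\|[y]-[y']\big\|_1=\|y-y'\|_1.\]

For a coarse cell $C$, let $\mathcal Z_C=\{z\in\mathcal Z:Az\in C\}$, and suppose that this set is nonempty. Any $z,z'\in\mathcal Z_C$ satisfy $|z-z'|\le\|Az-Az'\|_1\le\gamma$. So the Lipschitz constant $\ell_C$ of $\Phi$ on $\mathcal Z_C$ is at most $\Lip(z)$ for every $z\in\mathcal Z_C$. Define $F^C:\R^M\to\R^T$ by
\[F^C_s(y)=\min_{z\in\mathcal Z_C}\big(\Phi_s(z)+\ell_C\|y-Az\|_1\big).\]
This map is $\ell_C$-Lipschitz from $\ell_1$ to $\ell_\infty$. It satisfies $F^C(Az)=\Phi(z)$ on $\mathcal Z_C$, because $A$ does not contract distances there. For $z\in\mathcal Z_C$, set $R(z)=F^C([Az])$.

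The value $R(z)$ is determined by the coarse and fine cells of $Az$, and $\|Az\|_1\le2\rho$. This gives the bound on the number of values. Moreover, $\ninf{R(z)-\Phi(z)}\le\gamma/M\le1$.

Finally, fix $z,z'\in\mathcal Z$. If they lie in the same set $\mathcal Z_C$, then the expectation of $\ninf{R(z)-R(z')}$ over the fine grid is at most $\ell_C\|Az-Az'\|_1\le2\,\Lip(z)\,|z-z'|$. They lie in different sets with probability at most $2M|z-z'|/\gamma$, and in that case
\[\ninf{R(z)-R(z')}\le\ninf{\Phi(z)-\Phi(z')}+2\gamma/M.\]
Considering separately $|z-z'|\le\gamma$ and $|z-z'|>\gamma$, we have
\[\ninf{\Phi(z)-\Phi(z')}\le\Lip(z)\,|z-z'|+\ell\,|z-z'|^2/\gamma.\]
Adding these contributions gives the last property.\qed

\appendix
\section{From $\zesn$ to Flow Sparsifiers}\label{sec:flow}

The following is a consequence of Proposition 4.2 of \cite{AGK14}; see also Appendix A of \cite{CT24b}.

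\begin{theorem}[\cite{AGK14}]
Let $G$ be a connected graph with $k$ terminals, and let $0<\eps<1/8$. Suppose that for every assignment of nonnegative edge lengths, with shortest-path distance $\dist$, the instance $(G,T,\dist|_T)$ has a solution of size at most $n$ and cost at most $q\sum_{(u,v)\in E}c(u,v)\,\dist(u,v)$. Then $G$ has a contraction-based flow sparsifier of quality $(1+3\eps)q$ on at most $n^{(O(\log k)/\eps)^{k^2}}$ vertices.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
We may treat the connected components separately. The distance $\dist$ is a feasible solution of (\textsf{LP-Metric}) for the instance $(G,T,\dist|_T)$. By Theorem~\ref{thm:main}, the hypothesis above therefore holds with $n=2^{O(\log^{18}k)}$ and $q=O(\log k/(\log\log k)^{3/2})$. Take $\eps=1/10$.
\end{proof}

\end{document}
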